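\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cond}{Condition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\inn}[2]{\langle #1,#2\rangle}

\title{A Short Proof of Positive Recurrence\\ for Constrained Diffusion Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a diffusion with Lipschitz coefficients and a bounded, uniformly
nondegenerate diffusion matrix, kept in a convex polyhedral cone by reflection
along $d_1,\dots,d_N$. Suppose that the Skorokhod map is Lipschitz and that,
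off a bounded set, the drift lies uniformly inside the cone generated by
$-d_1,\dots,-d_N$. Atar, Budhiraja and Dupuis proved that $X$ is then positive
recurrent and has a unique invariant probability measure. We give a short proof
under the same hypotheses. It rests on one deterministic inequality, which
bounds the time that a constrained path spends away from the origin by the total
variation of the perturbation acting on it. No Lyapunov function, exponential
moment or tightness estimate is needed.
\end{abstract}

\section{Introduction}

Diffusions constrained to a polyhedral cone describe queueing networks in heavy
traffic, and a basic question about such a model is whether it has a steady
state. For constant coefficients, sufficient conditions were given by Harrison
and Williams \cite{HW} and by Dupuis and Williams \cite{DW}. When the Skorokhod
map is Lipschitz, Budhiraja and Dupuis \cite{BD} showed that stability is
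governed by the cone $\C$ generated by the negatives of the directions of
constraint. Atar, Budhiraja and Dupuis \cite{ABD} treated state dependent
coefficients. They obtained positive recurrence and a unique invariant
probability measure whenever, off a bounded set, the drift lies in $\C$ at
distance at least $\delta>0$ from $\partial\C$. This note gives a new proof of
their theorem.

The proof in \cite{ABD} begins with a decay estimate for a projected
differential equation. From this it shows that the largest time a fluid path
can take to reach the origin is a Lipschitz Lyapunov function. Exponential
martingale estimates then bound the hitting time of a compact set, and a further
argument gives tightness. Atar and Budhiraja \cite{AB}, who allow jumps and use
a somewhat different drift condition, construct a $C^2$ Lyapunov function in the
manner of \cite{DW}. The geometric ergodicity theorem of Budhiraja and Lee
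\cite{BL} also relies on a Lyapunov function. These methods are surveyed in
\cite{BB}.

Here we estimate occupation times directly. Theorem \ref{det} says that a
constrained path with drift as above, started at $x$ and subject to a
perturbation $h$, spends time at most $(K/\delta)(|x|+|h|(T))$ away from the
origin during $[0,T]$. Here $K$ is the Lipschitz constant of the Skorokhod map
and $|h|$ is total variation. The martingale part of the diffusion stays within
distance $\rho$ of a step function whose expected variation grows at rate
$O(1/\rho)$. Taking $\rho$ large gives Theorem \ref{occ}: there is a compact set
$B$ such that
\[
\E\tau\le C_1|x|+C_2\,\E\int_0^\tau I_B(X^x(t))\,dt
\quad\text{for every stopping time }\tau .
\]
With a hitting time for $\tau$ this leads to positive recurrence, and with a
constant it leads to an invariant measure.

Several ingredients come from earlier work. The device of multiplying a
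constrained path by an increasing weight, and absorbing the extra drift into
$\C$, is taken from the proof of \cite[Theorem 3.2]{ABD}, where the weight is an
affine function of time. Lemma \ref{scale} is an integrated form of two
identities from \cite{BD} that are used there. Sampling a path whenever it has
moved a fixed distance is classical (see, e.g., \cite{Kar}). Such times are also
counted in \cite[Section 3]{AB}, to control the increments of a Lyapunov
function, and the trade-off between uniform accuracy and total variation is
studied in \cite{Loc}. The closing arguments on invariant measures are standard,
the one for existence being Foguel's (see \cite[Chapter 12]{MT}). What appears
to be new is the path dependent weight, the inequality it produces, and the
passage from that inequality to Theorem \ref{occ}.

Like the earlier proofs, ours needs irreducibility, a local property unrelated
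to the stability condition. In \cite{ABD} it is obtained by reference to
\cite{HW}. In Lemma \ref{irr} we derive the form we need from textbook facts
about unconstrained diffusions.

\section{Definitions and Main Result}

For $i=1,\dots,N$ let $n_i,d_i\in\R^k$ be unit vectors with $\inn{d_i}{n_i}>0$,
and let
\[
G\doteq\{x\in\R^k:\inn{x}{n_i}\ge0,\ i=1,\dots,N\}.
\]
Its interior is denoted by $G^\circ$. For $x\in\partial G$, let $d(x)$ consist
of the unit vectors that are nonnegative combinations of those $d_i$ for which
$\inn{x}{n_i}=0$. By a \emph{path} we mean a right continuous map
$[0,\infty)\to\R^k$ with left limits. The total variation of a path $\eta$ on
$[0,t]$ is written $|\eta|(t)$, and $\eta$ has \emph{finite variation} if this
is finite for every $t$. We write $I_S$ for the indicator of a set $S$ and
$\Leb$ for Lebesgue measure on $\R^k$.

\begin{defn}
Let $\psi$ be a path with $\psi(0)\in G$. A pair of paths $(\phi,\eta)$ solves
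the Skorokhod problem for $\psi$ if $\phi=\psi+\eta$ takes values in $G$, $\eta$
has finite variation, and $\eta(t)=\int_{(0,t]}\xi\,d|\eta|$ for a Borel
function $\xi$, where for $d|\eta|$-a.e.\ $s$ one has $\phi(s)\in\partial G$ and
$\xi(s)\in d(\phi(s))$.
\end{defn}

\begin{cond}\label{c1}
For each path $\psi$ with $\psi(0)\in G$ the Skorokhod problem has exactly one
solution $(\phi,\eta)$. For some $K\in[1,\infty)$, the Skorokhod map
$\Gamma(\psi)\doteq\phi$ satisfies
\begin{equation}\label{lip}
\sup_{s\ge0}|\Gamma(\psi_1)(s)-\Gamma(\psi_2)(s)|
\le K\sup_{s\ge0}|\psi_1(s)-\psi_2(s)|.
\end{equation}
\end{cond}

A solution stopped at time $t$ solves the problem for the stopped input. Hence
\eqref{lip} also holds with both suprema taken over $[0,t]$.

Let $W$ be a standard $k$-dimensional Wiener process with respect to a
filtration $\{\F_t\}$ satisfying the usual hypotheses. For $x\in G$, the
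constrained diffusion started at $x$ is defined by
\begin{equation}\label{sde}
X^x=\Gamma\Big(x+\int_0^\cdot b(X^x(s))\,ds
+\int_0^\cdot\sigma(X^x(s))\,dW(s)\Big).
\end{equation}
Matrices carry the Hilbert--Schmidt norm, and a prime denotes the transpose.

\begin{cond}\label{c2}
The maps $b:G\to\R^k$ and $\sigma:G\to\R^{k\times k}$ are Lipschitz, and
$|\sigma|\le\gamma$ on $G$ for some $\gamma\in(0,\infty)$.
\end{cond}

Under these two conditions, Picard iteration yields a unique continuous adapted
solution of \eqref{sde}, which is a semimartingale and a strong Markov process
\cite{AO,DI}. By \eqref{lip} and the inequalities of Doob and Gronwall, the map
$x\mapsto X^x(t)$ is continuous in $L^2$. Thus the semigroup
$P_tf(x)\doteq\E f(X^x(t))$ is Feller, meaning that it preserves bounded
continuous functions.

Set
\[
\C\doteq\Big\{-\sum_{i=1}^N\alpha_id_i:\alpha_1,\dots,\alpha_N\ge0\Big\},
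\qquad
\C(\delta)\doteq\{v\in\C:\mathrm{dist}(v,\partial\C)\ge\delta\}.
\]
Since $\C$ is closed, it contains the closed ball of radius $\delta$ about each
point of $\C(\delta)$.

\begin{cond}\label{c3}
For some $\delta>0$ and some bounded $A\subset G$, the drift $b$ maps
$G\setminus A$ into $\C(\delta)$.
\end{cond}

\begin{cond}\label{c4}
For some $c>0$, $|\sigma'(x)\alpha|^2\ge c|\alpha|^2$ whenever $x\in G$ and
$\alpha\in\R^k$.
\end{cond}

Let $\tau_S(x)\doteq\inf\{t\ge0:X^x(t)\in S\}$. As in \cite{ABD}, the process is
called \emph{positive recurrent} if $\E\tau_S(x)<\infty$ for every $x\in G$ and
every compact $S\subset G$ with $\Leb(S)>0$. The following is
\cite[Theorem 2.2]{ABD}, together with a bound that the proof supplies.

\begin{theorem}\label{main}
Under Conditions \ref{c1}--\ref{c4}, the process \eqref{sde} is positive
recurrent and has exactly one invariant probability measure. For each compact
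$S\subset G$ with $\Leb(S)>0$ there is $C_S<\infty$ such that
$\E\tau_S(x)\le 2K|x|/\delta+C_S$ for all $x\in G$.
\end{theorem}

The four conditions are in force from now on.

\section{Stability of Perturbed Constrained ODEs}

This section is deterministic and uses only Condition \ref{c1}. We first record
two consequences of the definition of $\Gamma$.

\begin{lemma}\label{scale}
{\rm(i)} If $u:[0,\infty)\to\C$ is Borel and locally integrable, then
$\Gamma(\int_0^\cdot u\,ds)=0$.

{\rm(ii)} Let $z=\Gamma(\psi)$, where $\psi$ has finite variation. If $a$ is a
positive, locally absolutely continuous function with $a(0)=1$, then
\[
az=\Gamma\Big(\psi(0)+\int_{(0,\cdot]}a\,d\psi+\int_0^\cdot\dot a z\,ds\Big).
\]
\end{lemma}

\begin{proof}
(i) The set $d(0)$ consists of all unit vectors in $-\C$. Hence the pair
$(0,-\int_0^\cdot u\,ds)$ solves the Skorokhod problem for $\int_0^\cdot u\,ds$.

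(ii) Let $\eta=z-\psi$, with $d\eta=\xi\,d|\eta|$. By the product rule, $az$
equals the displayed input plus $\tilde\eta\doteq\int_{(0,\cdot]}a\,d\eta$. We
have $d|\tilde\eta|=a\,d|\eta|$ and $d\tilde\eta=\xi\,d|\tilde\eta|$. The point
$a(t)z(t)$ lies in $G$, on exactly the same faces as $z(t)$. Hence
$(az,\tilde\eta)$ solves the Skorokhod problem for that input.
\end{proof}

\begin{theorem}\label{det}
Let $x\in G$, let $J\subset[0,\infty)$ be Borel, let $v:[0,\infty)\to\R^k$ be
Borel and locally integrable, and let $h$ be a path of finite variation with
$h(0)=0$. Put
\[
z\doteq\Gamma\Big(x+h+\int_0^\cdot I_Jv\,ds\Big),
\]
and suppose that $v(t)\in\C(\delta)$ and $|z(t)|\ge1$ for all $t\in J$. Then for
every $T\ge0$,
\[
\delta\int_0^TI_J(t)\,dt\le K\big(|x|+|h|(T)\big).
\]
\end{theorem}

\begin{proof}
Let $\lambda\doteq\delta/|z|$ on $J$ and $\lambda\doteq0$ off $J$, so that
$0\le\lambda\le\delta$. Define $a(t)\doteq\exp\int_0^t\lambda\,ds$. By Lemma
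\ref{scale}(ii),
\[
az=\Gamma\Big(x+\int_{(0,\cdot]}a\,dh+\int_0^\cdot u\,ds\Big),
\qquad u\doteq a\,(I_Jv+\lambda z).
\]
Off $J$ we have $u=0$, and on $J$ we have $u=a\,(v+\delta z/|z|)\in\C$. Thus
$\Gamma(\int_0^\cdot u\,ds)=0$ by Lemma \ref{scale}(i), and \eqref{lip} on
$[0,t]$ gives
\[
a(t)|z(t)|\le K\Big(|x|+\int_{(0,t]}a\,d|h|\Big).
\]
Multiply by $\lambda(t)/a(t)$, which turns the left side into $\delta I_J(t)$,
and integrate over $[0,T]$. Since
$\int_s^T(\lambda/a)\,dt=1/a(s)-1/a(T)\le1/a(s)$, Tonelli's theorem yields
\[
\delta\int_0^TI_J(t)\,dt
\le K\Big(\frac{|x|}{a(0)}+\int_{(0,T]}\frac{a(s)}{a(s)}\,d|h|(s)\Big)
=K\big(|x|+|h|(T)\big).\qedhere
\]
\end{proof}

\section{Stability of the Constrained Diffusion}

Let $\rho\doteq2K\gamma^2/\delta$. Choose $R\ge K\rho+1$ so large that
$B\doteq\{y\in G:|y|\le R\}$ contains $A$, and set
\[
L\doteq\max_{y\in B}|b(y)|,\qquad C_1\doteq\frac{2K}{\delta},\qquad
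C_2\doteq2+\frac{2KL}{\delta}.
\]

\begin{theorem}\label{occ}
For every $x\in G$ and every stopping time $\tau$ with values in $[0,\infty]$,
\begin{equation}\label{key}
\E\tau\le C_1|x|+C_2\,\E\int_0^\tau I_B(X^x(t))\,dt .
\end{equation}
\end{theorem}

\begin{proof}
By monotone convergence we may assume that $\tau$ is bounded. Write $X=X^x$ and
$M=\int_0^\cdot\sigma(X)\,dW$. With $\inf\emptyset=\infty$, define
\[
\theta_0\doteq0,\qquad
\theta_{j+1}\doteq\inf\{t\ge\theta_j:|M(t)-M(\theta_j)|=\rho\}.
\]
Since $M$ is continuous, $\theta_j\to\infty$. Let $g(t)\doteq M(\theta_j)$ for
$\theta_j\le t<\theta_{j+1}$. Then $|g-M|\le\rho$, and every jump of $g$ has
size $\rho$. By the It\^o isometry,
\begin{equation}\label{var}
\rho\,\E|g|(\tau)
\le\sum_{j\ge0}\E|M(\theta_{j+1}\wedge\tau)-M(\theta_j\wedge\tau)|^2
=\E\int_0^\tau|\sigma(X)|^2dt\le\gamma^2\,\E\tau .
\end{equation}

Now fix a sample path and let $z\doteq\Gamma(x+g+\int_0^\cdot b(X)\,ds)$. By
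\eqref{lip}, $|z-X|\le K\rho$. On the set $J\doteq\{t:X(t)\notin B\}$ we
therefore have both $|z|\ge1$ and $b(X)\in\C(\delta)$. Theorem \ref{det}, with
$v=b(X)$, $h=g+\int_0^\cdot I_B(X)b(X)\,ds$ and $T=\tau$, gives
\[
\delta\Big(\tau-\int_0^\tau I_B(X)\,dt\Big)
\le K\Big(|x|+|g|(\tau)+L\int_0^\tau I_B(X)\,dt\Big).
\]
Take expectations. By \eqref{var} and the choice of $\rho$, we have
$K\,\E|g|(\tau)\le(\delta/2)\,\E\tau<\infty$. Moving this term to the left side
proves \eqref{key}.
\end{proof}

Condition \ref{c3} will not be used again. We turn to irreducibility, for which
we recall three classical facts. Let $D$ be a bounded domain with smooth
boundary and $\overline D\subset G^\circ$, and fix $p\in(k,\infty)$. The
operator $\mathcal L\doteq\frac12\mathrm{tr}(\sigma\sigma'\nabla^2)+\inn{b}{\nabla}$
is uniformly elliptic with continuous coefficients on $\overline D$, so the
following hold.
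\begin{itemize}
\item[(a)] For each bounded Borel $f$ there is
$w\in W^{2,p}(D)\cap C(\overline D)$ with $w-\mathcal Lw=f$ a.e.\ in $D$ and
$w=0$ on $\partial D$ \cite[Theorem 9.15]{GT}.
\item[(b)] It\^o's formula is valid for functions in $W^{2,p}(D)$ and uniformly
nondegenerate It\^o processes with bounded coefficients, up to the exit time
from $D$ \cite[Theorem 2.10.1]{Kry}. The constraint does not act on $X^y$ before
its exit time $\zeta$ from $D$, so the function in (a) satisfies
\[
w(y)=\E\int_0^\zeta e^{-t}f(X^y(t))\,dt,\qquad y\in D.
\]
\item[(c)] If $w\in W^{2,p}(D)$, $w\ge0$ and $w-\mathcal Lw\ge0$ a.e., then
either $w\equiv0$ or $w>0$ throughout $D$ \cite[Theorem 9.6]{GT}.
\end{itemize}
For Borel $S\subset G$, let $U_S(y)\doteq\int_0^\infty e^{-t}P_tI_S(y)\,dt$.

\begin{lemma}\label{irr}
The interior $G^\circ$ is nonempty. If $S\subset G$ is Borel and $\Leb(S)>0$,
then $U_S$ is bounded away from zero on every compact subset of $G$.
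\end{lemma}

\begin{proof}
Fix $x\in G$. For each $i$, the continuous semimartingale $Y=\inn{X^x}{n_i}$
satisfies $\int_0^\infty I_{\{0\}}(Y)\,d\langle Y\rangle=0$ by the occupation
times formula \cite[Corollary VI.1.6]{RY}, while $d\langle Y\rangle\ge c\,dt$.
Hence, almost surely, $X^x(t)\in G^\circ$ for a.e.\ $t$. In particular
$G^\circ\ne\emptyset$.

The convex set $G^\circ$ is an increasing union of domains $D$ as above, for
instance the sublevel sets of the convex function
$|y|^2+\sum_i\inn{y}{n_i}^{-1}$. Since $\Leb(\partial G)=0$, we can choose $D$
with
\[
\Leb(S\cap D)>0\qquad\text{and}\qquad\int_0^1P_tI_D(x)\,dt>0 .
\]
Take $w$ from (a) with $f=I_S$, and extend it by zero to a continuous function
on $G$. By (b), $0\le w\le U_S$. The equation in (a) rules out $w\equiv0$, so
$w>0$ on $D$ by (c). The semigroup property gives
$U_S\ge e^{-t}P_tU_S\ge e^{-t}P_tw$ for every $t$, and therefore
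\[
U_S(y)\ge\int_0^1e^{-t}P_tw(y)\,dt,\qquad y\in G.
\]
The right side is positive at $y=x$, and it is continuous by the Feller
property. So $U_S$ is bounded away from zero near each $x\in G$, and hence on
compact sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Positive recurrence.} Let $S\subset G$ be compact with $\Leb(S)>0$. Write
$X=X^x$ and $\tau=\tau_S(x)$. By Lemma \ref{irr},
$\varepsilon\doteq\inf_BU_S>0$. The Markov property at time $s$ gives
\[
\varepsilon\,\E\int_0^\tau I_B(X(s))\,ds
\le\E\int_0^\tau U_S(X(s))\,ds
=\E\int_0^\tau\!\!\int_s^\infty e^{s-t}I_S(X(t))\,dt\,ds\le1 .
\]
For the last step note that $I_S(X(t))=0$ when $t<\tau$. The double integral
therefore vanishes if $\tau=\infty$, and otherwise it is at most
$\int_0^\tau e^{s-\tau}ds\le1$. Now \eqref{key} yields
$\E\tau_S(x)\le C_1|x|+C_2/\varepsilon$.

\smallskip
\emph{Existence.} A finite measure $\mu$ with $\mu P_t\le\mu$ for all $t$ is
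invariant, because the two sides have the same mass. Let
$\mu_n\doteq n^{-1}\int_0^nP(X^0(s)\in\cdot\,)\,ds$. Taking $x=0$ and $\tau=n$ in
\eqref{key} shows that $\mu_n(B)\ge1/C_2$. Pass to a subsequence that converges
vaguely to a measure $\mu$ on $G$ of mass at most one. Since $B$ is compact,
$\mu(B)\ge1/C_2$. Let $f\ge0$ be continuous with compact support in $G$. Then
$P_tf$ is nonnegative and continuous, and
$|\mu_n(P_tf)-\mu_n(f)|\le2t\|f\|_\infty/n$. Hence
\[
\mu(P_tf)\le\liminf_n\mu_n(P_tf)=\mu(f).
\]
Thus $\mu P_t\le\mu$, and $\mu/\mu(G)$ is an invariant probability measure.

\smallskip
\emph{Uniqueness.} If $m$ is a nonzero finite invariant measure and
$\Leb(S)>0$, then $m(S)=\int U_S\,dm>0$ by Lemma \ref{irr}. As $\Leb(G)>0$, no
two such measures are mutually singular. Suppose that $\mu\ne\nu$ are invariant
probability measures. Their minimum satisfies
$(\mu\wedge\nu)P_t\le\mu\wedge\nu$, so it is invariant. Then $\mu-\mu\wedge\nu$
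and $\nu-\mu\wedge\nu$ are nonzero, invariant and mutually singular, which is a
contradiction.
\end{proof}

\begin{remark}
The proof of Theorem \ref{occ} uses only Conditions \ref{c1} and \ref{c3}, the
bound $|\sigma|\le\gamma$, and local boundedness of $b$. It needs no
nondegeneracy, no Markov property and no continuity of the coefficients. The
rest of the proof of Theorem \ref{main} uses only that $X$ is a Feller Markov
process for which the conclusions of Lemma \ref{irr} hold.
\end{remark}

\end{document}
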